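# A short proof of the local scaling law for domain branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ried and Román proved that minimisers of the sharp-interface energy of a uniaxial ferromagnet have energy of order $\sigma^{2/3}\ell^d t^{1/3}$ in every sufficiently wide box of width $\ell$ and height $t$ at the top or bottom of the sample. We give a short, self-contained proof in every dimension, for periodic and for zero-flux lateral conditions. One comparison gives a linear differential inequality in the width, and this yields a linear recursion in the height. No smallness hypothesis is needed, and the assumption on the aspect ratio of the sample is removed.

## 1. Introduction

### The theorem

Let $d\ge1$ and $\Omega=(-L,L)^d$. Points of the sample are $(x,z)\in\Omega\times(0,T)$, and $\nabla$, $\operatorname{div}$, $\Delta$ act on $x$ only. A pair
$$m\in L^1\big((0,T);BV(\Omega;\{\pm1\})\big),\qquad h\in L^2(\Omega\times(0,T);\mathbb R^d)$$
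is *admissible* if $\partial_zm+\operatorname{div}h=0$, with periodic or zero-flux lateral conditions, and $m(z)\overset{*}{\rightharpoonup}0$ as $z\to0,T$.

Put $H(z)=\int_0^z h\,dz'$. Let $\mathcal T$ be the space of $2L$-periodic $C^1$ functions in the periodic case, and $C^1(\overline\Omega)$ in the zero-flux case. In weak form, admissibility means that $m(T)=0$ and
$$\int_\Omega m(z)\,\varphi=\int_\Omega H(z)\cdot\nabla\varphi\qquad\text{for all }\varphi\in\mathcal T,\ z\in[0,T].\tag{1}$$
We use the weak-$*$ continuous representative of $z\mapsto m(z)$, so $|m(z)|\le1$ for every $z$.

For $\sigma>0$, the energy in $A\times I$ is
$$E(A\times I)=\sigma\int_I|\nabla m(z)|(A)\,dz+\frac12\int_I\int_A|h|^2 .$$
The measure $|\nabla m(z)|$ lives on the torus in the periodic case and on $\Omega$ in the zero-flux case. A *minimiser* is an admissible pair of least total energy.

**Theorem.** *There are constants $0<c\le C<\infty$, depending only on $d$, with the following property. Let $L,T,\sigma>0$, and let $(m,h)$ be a minimiser for either lateral condition. Suppose that*
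$$0<t\le T,\qquad \ell\ge\sigma^{1/3}t^{2/3},\qquad A=a+[-\ell,\ell]^d\subset\overline\Omega .$$
*Then, for $I=(0,t)$ and for $I=(T-t,T)$,*
$$c\,\sigma^{2/3}\ell^dt^{1/3}\le E(A\times I)\le C\,\sigma^{2/3}\ell^dt^{1/3}.$$

This contains the main theorem of Ried and Román [RR, Theorem 1.2]. That theorem assumes $\ell\ge C_*\sigma^{1/3}t^{2/3}$ and also $L\ge C_*\sigma^{1/3}T^{2/3}$, with $C_*$ large. The case $\ell=L$, $t=T$ is the global scaling law [RR, Theorem 1.1].

### Previous work

Global scaling laws for branching are due to Kohn and Müller [KM] and to Choksi, Kohn and Otto [CKO]. Otto and Viehmann [OV] derived the present functional from micromagnetics. The local law was proved for $d=1$ by Conti [C] (see also [CDKZ]), and extended to $d=2$ in Viehmann's thesis [V].

The only proof I know for all $d$ and both lateral conditions is that of [RR], which simplifies [V]. It uses:

- the global law;
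- a boundary layer built from Neumann problems and maximal $L^p$ regularity;
- a branching block with six corrector fields;
- a monotonicity formula;
- three improvement lemmas under smallness hypotheses, three Campanato iterations and a covering argument.

A second proof, by convex duality in the spirit of [ACO], is announced in [RR]. I am not aware that it has appeared.

### What is new

1. **No smallness has to be propagated.** Let $M(t)=\sup_{z\le t}\|H(z)\|_\infty$. We use cells of size comparable to $M(t)+t^{2/3}$, however large this may be. This gives an unconditional energy estimate at each height separately, including at the lateral boundary (Proposition 3). The estimate implies
$$M(t/2)\le\tfrac35M(t)+Ct^{2/3}.$$
These two steps replace the monotonicity formula, the improvement lemmas, the Campanato iterations and the covering argument.
2. **The branching construction is one formula**, (5), valid in every dimension.
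3. **No corrector field is built.** The competitor's field comes from one application of the Riesz representation theorem.
4. **The global law is not an input** to either bound.

Several ideas are taken from earlier work. Refinement on the scale $z^{2/3}$ goes back to [KM]. Subtracting the vertical average of $h$ comes from [C, V, RR]. From [RR], which builds on [V], I also take the use of one flat wall per cell, the absorption of lateral flux in boundary cells, and the pointwise control of $H$ through its bounded divergence. Integrating a differential inequality for the energy is the classical Saint-Venant method [T]. The lower bound is a local form of the usual interpolation argument, as in [CKO].

### Conventions

The substitution $\hat z=\sigma^{1/2}z$, $\hat h=\sigma^{-1/2}h$ reduces the theorem to $\sigma=1$. The symmetry $(m,h)(z)\mapsto(m,-h)(T-z)$ reduces it to $I=(0,t)$. We assume both from now on.

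Constants $C$ and the symbol $\lesssim$ depend only on $d$. Boxes are open and axis-parallel, $\nu$ is the outer normal, and $f_P$ is the mean of $f$ over $P$. For $d=1$, surface measure is counting measure.

We use the Poincaré and trace inequalities in the following form. Let $P$ be a box with sides in $[\lambda,4\lambda]$, and let $\Sigma\subset\overline P$ lie in a hyperplane $\{x_i=\text{const}\}$. Then
$$\|\varphi-\varphi_P\|_{L^2(P)}+\lambda^{1/2}\|\varphi-\varphi_P\|_{L^2(\Sigma)}\lesssim\lambda\|\nabla\varphi\|_{L^2(P)}.\tag{2}$$
For $f\in BV(P)$ we also have $\int_P|f-f_P|\lesssim\lambda|\nabla f|(P)$.

## 2. The integrated field

If $u\in H^1_{\rm loc}(\mathbb R^d)$ has bounded Laplacian and $\rho>0$, then
$$\big|\nabla u(x)-(\nabla u)_{B_\rho(x)}\big|\le\rho\,\|\Delta u\|_\infty\qquad\text{for a.e. }x.\tag{3}$$
For smooth $u$, this follows by integrating the identity
$$\frac d{ds}(\nabla u)_{\partial B_s(x)}=\frac1{|\partial B_s|}\int_{B_s(x)}\nabla\Delta u=(\nu\,\Delta u)_{\partial B_s(x)} .$$
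The general case follows by mollification.

Let $(m,h)$ be a minimiser. Extend $m$ and $H$ to $x\in\mathbb R^d$, periodically in the periodic case and by repeated reflection in the faces of $\Omega$ in the zero-flux case. Under reflection, $m$ and the tangential components of $H$ are even, and the normal component of $H$ is odd.

**Lemma 1.** *For each $z$ there is $u$ with $H(z)=\nabla u$ and $-\Delta u=m(z)$ in $\mathbb R^d$. The field $H$ has a representative that is continuous on $\mathbb R^d\times[0,T]$. Moreover, $H(T)=0$ and $|H|\lesssim L$.*

*Proof.* Projecting each $h(z)$ orthogonally onto the $L^2$-closure of $\nabla\mathcal T$ preserves (1). By minimality, $h(z)$ lies in this closure for a.e. $z$. Hence so does $H(z)$, for every $z$. By (1), $H(T)$ is also orthogonal to the closure, so $H(T)=0$.

Write $H(z)=\nabla u$ with $u_\Omega=0$. By (1), $u$ solves the periodic or Neumann problem for $-\Delta u=m(z)$. Its periodic or evenly reflected extension therefore solves this equation in $\mathbb R^d$.

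By (3), $H$ is the uniform limit of its averages over horizontal balls, and these are continuous in $(x,z)$. Finally, testing (1) with $u$ and using (2) gives $\|H(z)\|_{L^2(\Omega)}\lesssim L|\Omega|^{1/2}$. Then (3) with $\rho=L$ gives $|H|\lesssim L$. ∎

Since $H(z)$ is continuous with bounded divergence, the divergence theorem applies to it on every box. In the zero-flux case, continuity and oddness give $H\cdot\nu=0$ on $\partial\Omega$.

## 3. Branching by rounding

The next lemma turns a function with values in $[-1,1]$ into one with values $\pm1$. Write $\delta=\delta(z)=\min(z,t-z)$, and note that $\int_0^t\delta^{-2/3}dz\lesssim t^{1/3}$.

**Lemma 2.** *Let $Q$ be a box with sides in $[\rho,2\rho]$, where $\rho\ge t^{2/3}$. Let $\mu\in H^1((0,t);L^2(Q))$ satisfy $|\mu|\le1$. Then there is $\tilde m:Q\times(0,t)\to\{\pm1\}$ with*
$$|\nabla\tilde m(z)|(Q)\lesssim|Q|\,\delta^{-2/3}$$
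*and the following property. For every $\varphi\in C^1(\overline Q)$, the function $z\mapsto\int_Q(\tilde m-\mu)\varphi$ is locally absolutely continuous, tends to $0$ as $z\to0,t$, and satisfies*
$$\Big|\frac d{dz}\int_Q(\tilde m-\mu)\varphi\Big|\lesssim\Big(|Q|^{1/2}\delta^{-1/3}+t^{2/3}\|\partial_z\mu\|_{L^2(Q)}\Big)\|\nabla\varphi\|_{L^2(Q)}.\tag{4}$$

*Proof.* Let $\mathcal D_k$ be the partition of $Q$ obtained by bisecting all sides $k$ times. For $f:Q\to[-1,1]$, define the *rounding* $R_kf$ on each cell $P=(\alpha,\alpha+\beta)\times\cdots$ of $\mathcal D_k$ by
$$R_kf=\begin{cases}+1&\text{if }x_1<\alpha+\beta\,(1+f_P)/2,\\-1&\text{otherwise.}\end{cases}$$
On $P$, this is the unique nonincreasing $\pm1$-valued function of $x_1$ with mean $f_P$. Its restriction to a child of $P$ is again a nonincreasing $\pm1$-valued function of $x_1$. Therefore $R_{k+1}R_k=R_k$.

Write $\log_2(\rho\,\delta^{-2/3})=k+s$, with $k=k(z)\in\mathbb N_0$ and $s=s(z)\in[0,1)$. Set
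$$\tilde m(z)=R_{k+1}f(z),\qquad f(z)=(1-s)\,R_k\mu(z)+s\,\mu(z).\tag{5}$$
This formula gives $R_k\mu$ at $s=0$ and $R_{k+1}\mu$ at $s=1$. So $z\mapsto\tilde m(z)$ is continuous in $L^1(Q)$, also where $k$ jumps.

The cells of $\mathcal D_k$ have sides in $[\lambda,4\lambda]$, where $\lambda=\delta^{2/3}$. The set $\{\tilde m(z)=1\}$ consists of at most one box in each cell of $\mathcal D_{k+1}$, which gives the bound on $|\nabla\tilde m|$. Also, $\tilde m-\mu$ has mean zero on each cell of $\mathcal D_k$. The cells shrink as $z\to0,t$, so $\int_Q(\tilde m-\mu)\varphi\to0$.

To prove (4), work on an interval where $k$ is constant. Fix $P\in\mathcal D_k$ and a child $P'$ of $P$. The mean of $R_k\mu$ over $P'$ is $\min(2\mu_P+1,1)$ for a left child and $\max(2\mu_P-1,-1)$ for a right child. Since $|s'|\lesssim\delta^{-1}$, the mean $f_{P'}$ is absolutely continuous, with
$$|\partial_zf_{P'}|\lesssim\delta^{-1}+|P|^{-1/2}\|\partial_z\mu\|_{L^2(P)} .$$

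Put $\psi=\varphi-\varphi_P$. Let $\Sigma(z)$ be the flat wall of $\tilde m(z)$ in $\overline{P'}$, and let $\beta'$ be the length of $P'$ in direction $x_1$. The wall moves with velocity $\frac12\beta'\partial_zf_{P'}$. Hence, by Cauchy–Schwarz and (2),
$$\Big|\frac d{dz}\int_{P'}\tilde m\,\psi\Big|=\beta'\,|\partial_zf_{P'}|\,\Big|\int_{\Sigma(z)}\psi\Big|\lesssim\lambda\,|P|^{1/2}\,|\partial_zf_{P'}|\,\|\nabla\varphi\|_{L^2(P)} .$$
Again by (2), $|\frac d{dz}\int_P\mu\psi|\lesssim\lambda\|\partial_z\mu\|_{L^2(P)}\|\nabla\varphi\|_{L^2(P)}$. Since $\int_P(\tilde m-\mu)\varphi=\int_P(\tilde m-\mu)\psi$, we obtain
$$\Big|\frac d{dz}\int_P(\tilde m-\mu)\varphi\Big|\lesssim\delta^{2/3}\Big(\delta^{-1}|P|^{1/2}+\|\partial_z\mu\|_{L^2(P)}\Big)\|\nabla\varphi\|_{L^2(P)} .$$
Summing over $P$ with Cauchy–Schwarz gives (4). ∎

## 4. The comparison

Let $(m,h)$ be a minimiser, and fix $0<t\le t_0:=\min(T,L^{3/2})$. Define
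$$M(t)=\sup_{\mathbb R^d\times[0,t]}|H|,\qquad r=16d\,M(t)+t^{2/3},$$
$$w(z)=H(z)-\frac ztH(t),\qquad g=\partial_zw=h-\frac{H(t)}t .$$
Thus $w(0)=w(t)=0$, and $|w|\le2M(t)$ for $0\le z\le t$.

Fix a centre $a\in\overline\Omega$. In the periodic case we always translate the minimiser so that $a=0$. For all $\rho>0$ put
$$Q_\rho=\{x\in\Omega:|x-a|_\infty<\rho\},\qquad W(\rho)=\int_0^t|\nabla m|(Q_\rho)\,dz,\qquad G(\rho)=\frac12\int_0^t\!\!\int_{Q_\rho}|g|^2 .$$

**Proposition 3.** *For every $\ell\ge r$, we have $W(\ell)+G(\ell)\lesssim|Q_\ell|\,t^{1/3}$.*

The point is that $M(t)$ enters only the range of $\ell$, and not the constant.

*Proof.* Steps 1–3 show that, for some $C_0=C_0(d)$,
$$W(\rho)+G(\rho)\le C_0\big(|Q_\rho|\,t^{1/3}+r\,G'(\rho)\big)\qquad\text{for a.e. }\rho\ge r.\tag{6}$$

Write $Q=Q_\rho$, $\Gamma=\partial Q\cap\Omega$ and $b=m(t)$. The sides of $Q$ lie in $[\rho_*,2\rho_*]$, where $\rho_*=\min(\rho,2L)\ge t^{2/3}$.

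By Fubini's theorem, $G$ is absolutely continuous, and a.e. $\rho$ has two properties. First, $w(x,\cdot)$ is a primitive of $g(x,\cdot)$ for a.e. $x\in\Gamma$. Second, $G'(\rho)=\frac12\int_0^t\int_\Gamma|g|^2<\infty$. Fix such a $\rho\ge r$.

**Step 1: absorb the flux through $\Gamma$.** We define $\mu=\frac ztb+\xi$, with a correction $\xi$. If $\Gamma=\emptyset$, take $\xi=0$.

Otherwise $\rho<2L$, so all sides of $Q$ are at least $r$. Tile $Q$ by boxes $P$ with sides in $[r,2r]$. For each $P$ put
$$\Gamma_P=\Gamma\cap\partial P,\qquad q(z)=-\frac1{|P|}\int_{\Gamma_P}w(z)\cdot\nu .$$
We have $|\partial P|\le2d|P|/r$ and $b=-\operatorname{div}H(t)$. The choice of $r$ therefore gives $|b_P|\le\frac18$ and $|q|\le\frac14$. With $q^\pm=\max(\pm q,0)$, set
$$\xi=q^+\,\frac{1-b}{1-b_P}-q^-\,\frac{1+b}{1+b_P}\qquad\text{on }P .$$
Then $\xi_P=q$ and $\xi(0)=\xi(t)=0$.

Moreover $|\mu|\le1$. Indeed, if $q\ge0$, then $\mu=\frac ztb+\theta(1-b)$ with $0\le\theta\le\frac12$. This expression is affine in $b\in[-1,1]$, and its endpoint values $\frac zt$ and $2\theta-\frac zt$ lie in $[-1,1]$. The case $q\le0$ is symmetric.

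Since $|\partial_z\xi|\le3|q'|$, Cauchy–Schwarz gives
$$\|\partial_z\xi\|_{L^2(P)}\lesssim r^{-1/2}\|g\|_{L^2(\Gamma_P)}.\tag{7}$$
Since $\xi_P=q$, the expression $\int_P\xi\varphi+\int_{\Gamma_P}\varphi\,w\cdot\nu$ is unchanged when $\varphi$ is replaced by $\varphi-\varphi_P$. Make this replacement, differentiate in $z$, use (2) and (7), and sum over $P$. For every $\varphi\in C^1(\overline Q)$, this gives
$$\Big|\frac d{dz}\Big(\int_Q\xi\varphi+\int_\Gamma\varphi\,w\cdot\nu\Big)\Big|\lesssim r^{1/2}\|g\|_{L^2(\Gamma)}\|\nabla\varphi\|_{L^2(Q)}.\tag{8}$$

**Step 2: round, and obtain a field.** Apply Lemma 2 to $\mu$, with $\rho_*$ in place of $\rho$, to get $\tilde m$. Consider the linear functionals
$$\Phi_z(\varphi)=\int_Q\Big(\tilde m(z)-\frac ztb\Big)\varphi+\int_\Gamma\varphi\,w(z)\cdot\nu,\qquad\varphi\in C^1(\overline Q).$$
The function $z\mapsto\Phi_z(\varphi)$ is the sum of the two functions differentiated in (4) and (8). It tends to $0$ as $z\to0,t$.

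By (7) and $t^{2/3}\le r$,
$$t^{2/3}\|\partial_z\mu\|_{L^2(Q)}\lesssim|Q|^{1/2}t^{-1/3}+r^{1/2}\|g\|_{L^2(\Gamma)}.$$
Hence $|\partial_z\Phi_z(\varphi)|\le\gamma(z)\|\nabla\varphi\|_{L^2(Q)}$, where
$$\gamma=C\big(|Q|^{1/2}\delta^{-1/3}+r^{1/2}\|g\|_{L^2(\Gamma)}\big)\in L^2(0,t).$$

By the Riesz representation theorem, there is a unique $V(z)$ in the $L^2$-closure of $\nabla C^1(\overline Q)$ with
$$\Phi_z(\varphi)=\int_QV(z)\cdot\nabla\varphi .$$
Put $V(0)=V(t)=0$. Then $\|V(z_2)-V(z_1)\|_{L^2(Q)}\le\int_{z_1}^{z_2}\gamma$ whenever $0\le z_1\le z_2\le t$. Thus $V\in H^1_0((0,t);L^2(Q;\mathbb R^d))$, and
$$\int_0^t\!\!\int_Q|\partial_zV|^2\le\int_0^t\gamma^2\lesssim|Q|\,t^{1/3}+r\,G'(\rho).\tag{9}$$

**Step 3: compare.** In $Q\times(0,t)$, replace $m$ by $\tilde m$, and replace $H=\frac ztH(t)+w$ by $\tilde H=\frac ztH(t)+V$. Change nothing elsewhere. Both $w$ and $V$ vanish at $z=0$ and $z=t$, so $\tilde H$ is the primitive of an $L^2$ field $\tilde h$.

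We check (1). For $\varphi\in\mathcal T$, the divergence theorem gives
$$\int_Q\Big(m-\frac ztb\Big)\varphi+\int_\Gamma\varphi\,w\cdot\nu=\int_Qw\cdot\nabla\varphi .$$
There is no contribution from $\partial Q\cap\partial\Omega$. In the zero-flux case, $w\cdot\nu=0$ there. In the periodic case, this set is empty unless $Q=\Omega$, and then opposite faces cancel.

Subtracting this identity from the one defining $V$ yields
$$\int_Q(\tilde m-m)\varphi=\int_Q(\tilde H-H)\cdot\nabla\varphi.$$
So the new pair satisfies (1).

Gluing adds wall energy at most $2|\partial Q|\,t\lesssim|Q|\,t^{1/3}$. In $Q\times(0,t)$ we have $h=H(t)/t+g$ and $\tilde h=H(t)/t+\partial_zV$. Both $g$ and $\partial_zV$ have vertical mean zero. So the cross terms in the two field energies vanish, and the terms $|H(t)/t|^2$ cancel. Minimality gives
$$W(\rho)+G(\rho)\le\int_0^t|\nabla\tilde m|(Q)\,dz+2|\partial Q|\,t+\frac12\int_0^t\!\!\int_Q|\partial_zV|^2 .$$
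Now Lemma 2 and (9) give (6).

**Step 4: integrate.** Let $\Lambda=2C_0\ell$. Write $\langle\cdot\rangle$ for the average over $\rho\in(\ell,\infty)$ with probability density $\Lambda^{-1}e^{-(\rho-\ell)/\Lambda}$. Since $G$ is bounded and $r\le\ell$, integration by parts gives
$$C_0r\,\langle G'\rangle=\frac{C_0r}{\Lambda}\big(\langle G\rangle-G(\ell)\big)\le\tfrac12\langle G\rangle .$$
Convexity of $\Omega$ gives $|Q_\rho|\le(\rho/\ell)^d|Q_\ell|$ for $\rho\ge\ell$, so $\langle|Q_\rho|\rangle\lesssim|Q_\ell|$. Average (6) and use that $W$ and $G$ are nondecreasing:
$$W(\ell)+\tfrac12G(\ell)\le\langle W+\tfrac12G\rangle\lesssim|Q_\ell|\,t^{1/3}.\qquad∎$$

## 5. Proof of the theorem

### Upper bound

We first show that
$$M(t)\lesssim t^{2/3}\qquad\text{for }0<t\le t_0.\tag{10}$$

Keep the notation of Section 4, and put $\rho=\min(r,L)/(320d)$. Then $|Q_r|\lesssim\rho^d$. Up to a null set, the ball $B_\rho(a)$ is covered by $Q_\rho$ and at most $2^d-1$ of its reflections in the faces of $\Omega$. For $0\le z\le t$, Cauchy–Schwarz in $z$ and Proposition 3 give
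$$\int_{B_\rho(a)}|w(z)|^2\lesssim t\,G(r)\lesssim\rho^d\,t^{4/3}.$$

By Lemma 1, $w(z)$ is a continuous gradient field with $|\operatorname{div}w|\le2$. So (3) gives $|w(a,z)|\le2\rho+Ct^{2/3}$. Since $a$ was arbitrary,
$$\sup_{\mathbb R^d\times[0,t]}\Big|H(x,z)-\frac ztH(x,t)\Big|\le\frac1{10}M(t)+Ct^{2/3}.\tag{11}$$

Restricting to $z\le t/2$ yields $M(t/2)\le\frac35M(t)+Ct^{2/3}$. For $K(t)=t^{-2/3}M(t)$, this reads
$$K(t/2)\le\kappa K(t)+C,\qquad\kappa=\tfrac35\,2^{2/3}=\big(\tfrac{108}{125}\big)^{1/3}<1 .$$

The starting value satisfies $K(t_0)\lesssim1$. If $t_0=L^{3/2}$, this is the bound $|H|\lesssim L$ of Lemma 1. If $t_0=T$, it follows from (11), because $H(T)=0$ and $M(T)<\infty$. Hence $K(2^{-j}t_0)\lesssim1$ for all $j\ge0$. Since $M$ is nondecreasing, (10) follows.

Now let $A$, $\ell$ and $t$ be as in the theorem. Then $t^{2/3}\le\ell\le L$, so $t\le t_0$. By (10), we have $r\lesssim\ell$ and $|H(t)/t|\lesssim t^{-1/3}$. Proposition 3, applied at width $\max(\ell,r)$, gives $W(\ell)+G(\ell)\lesssim\ell^dt^{1/3}$. Allowing for walls on $\partial A$, we conclude that
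$$E(A\times(0,t))\le W(\ell)+2|\partial A|\,t+G(\ell)+\frac t2\int_A\Big|\frac{H(t)}t\Big|^2\lesssim\ell^dt^{1/3}.$$

### Lower bound

This part uses only admissibility. Tile $A$ by cubes $P$ of side $\lambda\in[t^{2/3},2t^{2/3}]$. On each cube choose $\zeta\in C_c^1(P)$ with
$$0\le\zeta\le1,\qquad\int\zeta\ge\tfrac12|P|,\qquad|\nabla\zeta|\lesssim\lambda^{-1}.$$

Fix $z$ with $m(z)\in BV(\Omega;\{\pm1\})$. Let $\varepsilon\in\{\pm1\}$ be nearest to $m_P$, so that $|m-\varepsilon|\le2|m-m_P|$ on $P$. By (1) and the Poincaré inequality in $BV$,
$$\tfrac12|P|\le\Big|\int_Pm\zeta\Big|+\int_P|m-\varepsilon|\lesssim\lambda^{-1}\int_P|H(z)|+\lambda\,|\nabla m(z)|(P).$$

Write $E=E(A\times(0,t))$. For $z\le t$, Cauchy–Schwarz gives $\int_A|H(z)|\le(2t|A|E)^{1/2}$. Summing over $P$ and averaging over $z\in(0,t)$, we get
$$|A|\lesssim t^{-2/3}(t|A|E)^{1/2}+t^{-1/3}E .$$
For $e=E/(|A|t^{1/3})$, this says $1\lesssim e^{1/2}+e$. Thus $e\gtrsim1$, which is the lower bound. ∎
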